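\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\bN}{\mathbf N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp Hausdorff--Young inequality]{The sharp Hausdorff--Young inequality\\ for the Dunkl transform near $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the Dunkl transform of a root system in $\mathbb R^N$ with multiplicity $k\geq0$, and let $\bN$ be the homogeneous dimension. We prove that, for every root system and every $k$, the Hausdorff--Young inequality holds with the Gaussian constant $(p^{1/p}/q^{1/q})^{\bN/2}$ for all $p$ close to $1$, if the modulus of a function is replaced by its quadratic mean over the reflection group. In particular, this gives the norm of $\F$ on invariant functions. For dihedral groups the mean over $\pm I$ suffices, for $B_N$ the mean over sign changes suffices, and for product systems no mean is needed. A sharp $L^p$--$L^q$ multiplier theorem follows. The proofs make no use of Dunkl translations.
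\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $R$ be a normalized root system in $\mathbb R^N$ with reflection group $G$, and let $k\geq0$ be a multiplicity function. Put
$$d\omega(x)=c_k^{-1}\prod_{\alpha\in R}|\langle x,\alpha\rangle|^{k(\alpha)}\,dx,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha),$$
where $c_k$ is chosen so that $\int e^{-|x|^2/2}\,d\omega=1$. The norms $\|\cdot\|_p$ refer to $\omega$. With $E$ the Dunkl kernel, the Dunkl transform is
$$\F f(\xi)=\int E(-i\xi,x)f(x)\,d\omega(x).$$
Throughout, $1<p<2$ and $q=p/(p-1)$. Interpolation gives $\|\F f\|_q\leq\|f\|_p$. The natural question is whether
\begin{equation}\label{eq:HY}
\|\F f\|_q\leq A_p^{\bN}\|f\|_p,\qquad A_p=\big(p^{1/p}q^{-1/q}\big)^{1/2}.
\end{equation}
The Gaussians $e^{-a|x|^2}$ give equality, so no smaller constant is possible. For $k=0$ this is the theorem of Babenko \cite{Babenko} and Beckner \cite{Beckner}.

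For a finite group $H\subset O(N)$ let
$$M_Hf(x)=\Big(\frac1{|H|}\sum_{\tau\in H}|f(\tau x)|^2\Big)^{1/2}.$$
Our first result has no restriction on $R$ or $k$.

\begin{teo}\label{teo:general}
For every $R$ and every $k\geq0$ there is $p_0=p_0(R,k)>1$ such that, with $H=G$,
\begin{equation}\label{eq:HYH}
\|M_H\F f\|_q\leq A_p^{\bN}\|M_Hf\|_p\quad\text{for all }1<p\leq p_0\text{ and }f\in L^p(d\omega).
\end{equation}
In particular, for these $p$ the norm of $\F$ on $G$-invariant functions equals $A_p^{\bN}$.
\end{teo}

The second result removes all or most of the averaging in three families.

\begin{teo}\label{teo:small}
There is $p_0=p_0(R,k)>1$ such that \eqref{eq:HYH} holds in each of the following cases:
\begin{enumerate}[(A)]
\item $R$ is a product of rank-one systems and $H=\{I\}$;
\item $R$ is an irreducible dihedral system in $\mathbb R^2$, $k>0$, and $H=\{\pm I\}$;
\item $R$ is of type $B_N$, $k>0$, and $H$ is the group of sign changes of the coordinates.
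\end{enumerate}
Thus \eqref{eq:HY} holds for all $f$ in case {\rm(A)}, for all even $f$ in case {\rm(B)}, and in case {\rm(C)} for all $f$ even in each variable, with no symmetry under permutations.
\end{teo}

Let $\mathcal T_mf=\F^{-1}(m\F f)$. Applying \eqref{eq:HYH} twice, with H\"older's inequality in between, gives the following multiplier theorem.

\begin{coro}
Let $H$ and $p_0$ be as in either theorem. Let $1<p_1,p_2\leq p_0$ and $1/t=1/p_1+1/p_2-1$. If $m\in L^t(d\omega)$ is $H$-invariant, then
$$\|M_H\mathcal T_mf\|_{p_2'}\leq (A_{p_1}A_{p_2})^{\bN}\,\|m\|_t\,\|M_Hf\|_{p_1}.$$
Equality holds for $f=e^{-|x|^2/2}$ and $m=f^{p_1'/t}$.
\end{coro}

Dziuba\'nski and Hejna \cite{DH} proved a H\"ormander theorem for non-radial Dunkl multipliers, and its smoothness threshold has since been lowered to $\bN/2$ in \cite{CLWW}. The difficulty met in \cite{DH}, namely the lack of control of translations of non-radial functions, is more serious for sharp constants. The Euclidean proofs \cite{Beckner,Lieb,Janson} use the addition of vectors, whereas Dunkl translations are neither positive nor multiplicative.

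For radial functions \eqref{eq:HY} concerns the Hankel transform and goes back to Fitouhi \cite{Fitouhi}. For invariant functions and the multiplicities of symmetric spaces it follows from Beckner's theorem. We understand that the rank-one inequality is asserted for all $p$ in \cite{Bouzeffour}. We have not been able to check that paper, so we claim only an independent proof of case (A). We know of no published form of Theorem \ref{teo:general} or of cases (B) and (C).

We do not settle \eqref{eq:HY} in full. The number $p_0$ is not computed, and for a general root system we cannot remove $M_G$. Without averaging we obtain only Remark \ref{rem:all}.

The proofs show that an extremizer exists and is radial. The main estimate, Proposition \ref{prop:apriori}, confines extremizers to a single scale, uniformly as $p\to1$. The Euler--Lagrange equation then contracts the angular modes of degree at least three, which gives Theorem \ref{teo:general}. The modes of degree one and two are not contracted, since for $k=0$ they come from symmetries of the problem. For $k>0$ these symmetries are broken. The resulting identity, of the type used by Kazdan and Warner \cite{KW}, gives Theorem \ref{teo:small}.

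\section{Preliminaries}\label{sec:prelim}

We write $\alpha(x)=\langle\alpha,x\rangle$, $[x]=1+|x|$, $B_t=\{|x|\leq t\}$, and $f^\alpha=f\circ\sigma_\alpha$. Here $|\alpha|^2=2$ and $\sigma_\alpha x=x-\alpha(x)\alpha$. Integrals without an indicated measure are taken with respect to $\omega$.

The Dunkl operators \cite{Dunkl}
$$T_\xi f=\partial_\xi f+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha(\xi)\,\frac{f-f^\alpha}{\alpha(x)},\qquad T_j=T_{e_j},$$
are skew-symmetric, and $T_\xi E(\cdot,y)=\langle\xi,y\rangle E(\cdot,y)$. The kernel $E$ is symmetric, with $E(\sigma x,\sigma y)=E(x,y)$ for $\sigma\in G$ and $E(zx,y)=E(x,zy)$ for $z\in\mathbb C$. The transform $\F$ commutes with $G$ and with $-I$, preserves radial functions, and satisfies (see \cite{deJeu})
\begin{equation}\label{eq:rules}
\F T_jf=i\xi_j\F f,\quad \F(x_jf)=iT_j\F f,\quad \F(e^{-a|x|^2})=(2a)^{-\bN/2}e^{-|\xi|^2/4a}.
\end{equation}
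By R\"osler's theorem \cite{R99}, there are probability measures $\mu_y$ supported in $B_{|y|}$ such that
\begin{equation}\label{eq:Rosler}
E(z,y)=\int e^{\langle z,\eta\rangle}\,d\mu_y(\eta),\qquad z\in\mathbb C^N.
\end{equation}
The kernel $E_2(x,y)=\int\langle x,\eta\rangle^2d\mu_y(\eta)$ is positive semidefinite, because each homogeneous part of $E$ has the form $\sum_j\phi_j(x)\phi_j(y)$ with real polynomials $\phi_j$ (see \cite{R98}).

We use two standard consequences of Minkowski's integral inequality and $p\leq q$. First, $L^p$--$L^q$ bounds multiply when operators act in separate variables. Second, a bound for scalar functions extends to $\mathbb C^n$-valued functions with the same constant. To see this, apply it to $\langle f,e\rangle$ and take the $L^q$ norm in $e$ over the unit sphere.

Given a permutation representation $\pi$ of $H$ on $\mathbb C^n$, let $X$ be the space of $f\in L^p(d\omega;\mathbb C^n)$ with $f(\tau x)=\pi(\tau)f(x)$ for $\tau\in H$. A scalar $f$ defines the function $|H|^{-1/2}(f(\tau^{-1}x))_{\tau\in H}$. It belongs to $X$ for the regular representation, and its modulus is $M_Hf$. So \eqref{eq:HYH} follows from \eqref{eq:HY} on $X$.

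Discard the roots with $k(\alpha)=0$ and split the others into irreducible systems. Then $\F$ is a tensor product of a Fourier transform, to which Beckner's theorem applies, and Dunkl transforms of irreducible systems. Partial transforms preserve equivariance under the reflection group of each factor. Hence \emph{we assume from now on that $R$ is irreducible, spans $\mathbb R^N$, and has $k>0$}. We must prove \eqref{eq:HY} on $X$ in two situations:
\begin{itemize}
\item $H=G$ and $\pi$ is arbitrary;
\item $H$ is as in Theorem \ref{teo:small}, with $N=1$ in case (A), and $\pi$ is regular.
\end{itemize}
We put $r=p-1=1/(q-1)$ and $\rho=\sqrt r$. Constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $R$ and $k$.

\section{Decay of the Dunkl kernel}

Finer estimates at infinity are given in \cite{CLWW,Langen}. We need a bound that equals $1$ at the origin and is uniform in the directions. The differential system in the proof is the one used by de Jeu \cite{deJeu}.

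\begin{lema}\label{lem:kernel}
There is $0<\kappa\leq1/4$ such that $|E(ix,y)|\leq(1+|x|^2|y|^2)^{-\kappa}$ for all $x,y\in\mathbb R^N$.
\end{lema}

\begin{proof}
Let $|x|=|y|=1$ and $u_\sigma(t)=E(itx,\sigma y)$ for $\sigma\in G$. Then $|u_\sigma|\leq1$ and
\begin{equation}\label{eq:ode}
u_\sigma'=i\langle x,\sigma y\rangle u_\sigma-\frac1t\sum_{\alpha\in R}\frac{k(\alpha)}2(u_\sigma-u_{\sigma_\alpha\sigma}).
\end{equation}
The matrix $D=\operatorname{diag}(\langle x,\sigma y\rangle)$ is not scalar. Indeed, its trace is zero, and it is nonzero because $Gy$ spans $\mathbb R^N$. From \eqref{eq:ode},
\begin{equation}\label{eq:modulus}
t(|u_\sigma|^2)'=-\sum_{\alpha}k(\alpha)\big(|u_\sigma|^2-\Re u_{\sigma_\alpha\sigma}\overline{u_\sigma}\big),
\end{equation}
so $\max_\sigma|u_\sigma|$ is nonincreasing.

Let $V(x,y)$ be the variance of $\langle x,\eta\rangle$ under $\mu_y$. If $V(x,y)=0$, then $|u_I|\equiv1$. By \eqref{eq:modulus}, applied repeatedly, all $u_\sigma$ then coincide, and $D$ is scalar by \eqref{eq:ode}. This is impossible. Since $V$ is continuous, $V\geq c$ for all unit $x,y$. As $\cos z\leq1-z^2/4$ for $|z|\leq2$, formula \eqref{eq:Rosler} gives $|u_\sigma(t)|^2\leq1-ct^2$ for $t\leq1$. Hence $|u_\sigma(t)|^2\leq1-c$ for $t\geq1$.

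It remains to prove a power decay. For $z\in\mathbb C^G$ let $\mathcal E(z)=\sum_{\sigma,\alpha}\frac{k(\alpha)}2|z_\sigma-z_{\sigma_\alpha\sigma}|^2$, so that $t(|u|^2)'=-\mathcal E(u)$. The form $\mathcal E$ vanishes only on constant vectors, and $D$ is not scalar. By compactness in $x$, $y$, and $z/|z|$,
$$\int_0^1\mathcal E(e^{isD}z)\,ds\geq c|z|^2.$$
Also $|u(t+s)-e^{isD}u(t)|\leq C|u(t)|/t$ for $0\leq s\leq1$. Therefore $|u(t+1)|^2\leq(1-c/t)|u(t)|^2$ for $t\geq C$, and $|u(t)|\leq Ct^{-c}$. The three bounds together give the lemma.
\end{proof}

\section{Radial functions}

We include a proof of the radial case. It is Janson's flow \cite{Janson}, written for two vectors in a space of real dimension $d=\bN>1$. See \cite{QX} for a recent flow proof in a noncommutative setting.

\begin{propo}\label{prop:radial}
Inequality \eqref{eq:HY} holds for all radial $f$ and all $1<p<2$.
\end{propo}

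\begin{proof}
By density we may take $f=P(|x|^2)e^{-|x|^2/2p}$ with a polynomial $P(\zeta)$. Let $P_t=\exp\big(pt(2\zeta\partial_\zeta^2+d\,\partial_\zeta)\big)P$. Differentiating the last formula of \eqref{eq:rules} in $a$ gives
$$\F f(\xi)=p^{d/2}e^{-p|\xi|^2/2}P_1(-p^2|\xi|^2).$$
Let $\gamma$ be the probability measure on $(0,\infty)$ proportional to $x^{d-1}e^{-x^2/2}dx$. Then \eqref{eq:HY} reads
\begin{equation}\label{eq:gauss}
\Big(\int|P_1(-ry^2)|^q\,d\gamma(y)\Big)^{r}\leq\int|P(x^2)|^p\,d\gamma(x).
\end{equation}

For $x,y>0$ and $-1<s<1$ put $\zeta=x^2-y^2+2ixys$, $\Phi=P_t(\zeta)$, and $W=|\Phi|^q$. The function $W$ is $C^2$, since $q>2$. Define
\begin{gather*}
\mathcal B_x=\partial_x^2+\frac{d-1}x\partial_x,\qquad L_x=\mathcal B_x+\frac{(1-s^2)\partial_s^2-(d-1)s\partial_s}{x^2},\\
\Gamma_x(\phi,\psi)=\phi_x\psi_x+\frac{1-s^2}{x^2}\phi_s\psi_s,
\end{gather*}
and likewise in $y$. Direct calculation gives
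$$L_x\zeta=-L_y\zeta=2d,\quad \Gamma_x(\zeta,\zeta)=-\Gamma_y(\zeta,\zeta)=4\zeta,\quad \Gamma_x(\zeta,\bar\zeta)=\Gamma_y(\zeta,\bar\zeta).$$
In particular $2\partial_t\Phi=pL_x\Phi$. Where $\Phi\neq0$, let
$$a=\Re\frac{L_x\Phi}{\Phi},\qquad b=\Re\frac{\Gamma_x(\Phi,\Phi)}{\Phi^2},\qquad e=\frac{\Gamma_x(\Phi,\bar\Phi)}{|\Phi|^2}.$$
Then $2\partial_tW=pqaW$, $\Gamma_x(W,W)=\frac{q^2}2(b+e)W^2$, and
$$\frac{L_xW}W=qa+\frac{q(q-2)}2b+\frac{q^2}2e,\qquad \frac{L_yW}W=-qa-\frac{q(q-2)}2b+\frac{q^2}2e.$$
Since $p(q-2)=q(1-r)$, it follows that
$$2\partial_tW+rL_yW-L_xW=-(1-r)\frac{\Gamma_x(W,W)}W\leq-(1-r)\frac{W_x^2}W.$$
At the zeros of $\Phi$ all these terms are read as $0$.

Let $U(t,x)$ be the average of $W(t,x,\sqrt{rt}\,y,s)$ with respect to $d\gamma(y)$ and the probability measure proportional to $(1-s^2)^{(d-3)/2}ds$. The $s$-derivative terms in $L_x$ and $L_y$ have mean zero. Moreover,
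\begin{equation}\label{eq:heat}
2\frac d{dt}\int\phi(\sqrt t\,y)\,d\gamma(y)=\int(\mathcal B\phi)(\sqrt t\,y)\,d\gamma(y).
\end{equation}
So the Cauchy--Schwarz inequality gives $(2\partial_t-\mathcal B_x)U\leq-(1-r)U_x^2/(U+\delta)$ for $\delta>0$. Equivalently, $(2\partial_t-\mathcal B_x)(U+\delta)^r\leq0$. By \eqref{eq:heat},
$$t\mapsto\int\big(U(t,\sqrt{1-t}\,x)+\delta\big)^r\,d\gamma(x)$$
is nonincreasing on $[0,1]$. The differentiations are justified by polynomial growth. Comparing $t=0$ with $t=1$ and letting $\delta\to0$ proves \eqref{eq:gauss}.
\end{proof}

\section{Extremal pairs}\label{sec:pairs}

From now on $q$ is large in terms of $R$ and $k$. Put $\K f(y)=\F f(\rho y)$. Since $rq=p$, inequality \eqref{eq:HY} is equivalent to
\begin{equation}\label{eq:K}
\|\K f\|_q\leq\lambda_p\|f\|_p,\qquad \lambda_p=\rho^{-\bN/q}A_p^{\bN}=p^{(1/p-1/q)\bN/2}>1.
\end{equation}
By Lemma \ref{lem:kernel}, $|\K f|\leq S|f|$, where $S$ is the integral operator with kernel
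$$S(x,y)=(1+r|x|^2|y|^2)^{-\kappa}.$$
Bernoulli's inequality gives
\begin{equation}\label{eq:Bern}
(1+ra)^{-cq}\leq(1+ca/n)^{-n}\qquad\text{if }a\geq0,\ cq\geq n>0.
\end{equation}

Let $s\in\{q-1,q\}$. By \eqref{eq:Bern} and Schur's test with $|x|^{-\bN/2}$, the kernel $S(x,y)^{s/4}$ has norm at most $C$ on $L^2(d\omega)$. As $S\leq(S^{1/2})^{1-2/s}(S^{s/4})^{2/s}$ pointwise, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int u\,Sv\leq C^{1/q}\Big(\iint S(x,y)^{1/2}u(x)^{s'}v(y)^{s'}\Big)^{1-2/s}
\end{equation}
whenever $u,v\geq0$ and $\|u\|_{s'}=\|v\|_{s'}=1$.

\begin{remark}\label{rem:all}\normalfont
In particular $\|\K\|_{p\to q}\leq C^{1/q}$. By Section \ref{sec:prelim}, for every $R$ and $k$ and for large $q$, the norm of $\F$ on the whole of $L^p(d\omega)$ lies between $A_p^{\bN}$ and $C^{1/q}A_p^{\bN}$. Its logarithm is therefore $-\bN(\log q)/2q+O(1/q)$.
\end{remark}

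By a \emph{dilation} of a pair $(u,v)$ we mean the pair $(t^{\bN/p}u(t\,\cdot),t^{-\bN/p}v(\cdot/t))$ for some $t>0$. It preserves the $L^p$ norms, the integral $\int u\,\K v$, and the hypotheses of the next proposition.

\begin{propo}\label{prop:apriori}
Let $u,v\geq0$ be integrable, with $\|u\|_p=\|v\|_p=1$, $u^r\leq Sv$, and $v^r\leq Su$. Then, after a dilation,
\begin{equation}\label{eq:apriori}
\max(Su(x),Sv(x))\leq e^{C/q}(1+r|x|^2)^{-c}.
\end{equation}
\end{propo}

\begin{proof}
Let $\nu_u=u^p\omega$ and $\nu_v=v^p\omega$.

\emph{Step 1: the scale.} We have $1=\int u^p\leq\int uSv$, and $1-S(x,y)^{1/2}\geq c\min(|x|^2|y|^2,q)/q$. Hence \eqref{eq:Holder} with $s=q$ gives
\begin{equation}\label{eq:moment}
\iint\min(|x|^2|y|^2,q)\,d\nu_u(x)\,d\nu_v(y)\leq C.
\end{equation}
Dilate so that $\nu_v(B_1)=1/2$. Then $\int\min(|x|^2,q)\,d\nu_u\leq C$.

Let $Z=\{|x|>\sqrt q\}$ and write $u=u_1+u_2$ with $u_2=u\chi_Z$. Split $v$ in the same way. Then $\|u_2\|_p\leq C/q$ and
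$$2^{-1/q}=\|v^r\chi_{B_1}\|_q\leq\omega(B_1)^{1/q}\|u_1\|_1+C\|u_2\|_p,$$
so $\|u_1\|_1\geq1-C/q$.

For $0<\eta\leq1$ let $W=\eta^{\bN}$ on $B_\eta$ and $W=e^{|x|^2}$ elsewhere. We have $\int W^{-1}\leq C$, and $e^{r|x|^2}\leq1+Cr|x|^2$ off $Z$. By H\"older's inequality,
\begin{equation}\label{eq:L1}
\|u_1\|_1\leq C^{1/q}\Big(\int_{Z^c}W^r\,d\nu_u\Big)^{1/p}\leq C^{1/q}\Big(1+\frac Cq-(1-\eta^{\bN r})\nu_u(B_\eta)\Big)^{1/p}.
\end{equation}
Comparing the two bounds, we get $(1-\eta^{\bN r})\nu_u(B_\eta)\leq C_1r$ with $C_1$ independent of $\eta$. Fix $\eta=e^{-4C_1/\bN}$. For large $q$ we obtain
\begin{equation}\label{eq:half}
\nu_u(B_\eta)\leq1/2,\qquad\nu_v(B_\eta)\leq1/2.
\end{equation}
Now \eqref{eq:moment} also gives $\int\min(|y|^2,q)\,d\nu_v\leq C$. So \eqref{eq:L1} applies to $v$ as well, and $\|u_1\|_1,\|v_1\|_1\leq1+C/q$.

\emph{Step 2: the $L^1$ norms.} Let $b=\|v\|_1$ and $s=q-1=1/r$. Since $u^r\leq b$ and $s'-p=r^2/(1-r)$, every measurable set $A$ satisfies $\|u\chi_A\|_{s'}\leq\nu_u(A)^{1-r}b^r$. On $B_\eta^c\times Z$ we have $S^{1/4}\leq\theta:=(1+\eta^2)^{-\kappa/4}<1$. Apply \eqref{eq:Holder} separately to the parts of $u$ inside and outside $B_\eta$. This gives
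$$\|v_2\|_1^r\leq\|\chi_ZSu\|_s\leq C^{1/q}\big(\nu_u(B_\eta)^{1-r}+\theta\,\nu_u(B_\eta^c)^{1-r}\big)b^r.$$
By \eqref{eq:half}, the coefficient of $b^r$ is at most $C^{1/q}(\frac{1+\theta}2+2r)\leq1-c$. Thus $\|v_2\|_1\leq e^{-cq}b$. As $b$ is finite, $\|v\|_1\leq1+C/q$. In the same way $\|u\|_1\leq1+C/q$. Consequently $u,v\leq(1+C/q)^{q-1}\leq C$.

\emph{Step 3: the pointwise bound.} By \eqref{eq:half} and H\"older's inequality, $\int_{B_\eta}u\leq2/3$. Therefore
$$Su(y)\leq1+\frac Cq-\frac13\big(1-(1+r\eta^2|y|^2)^{-\kappa}\big).$$
Also $Su(y)\leq(r|y|^2)^{-\kappa}\int|x|^{-2\kappa}u\leq C(r|y|^2)^{-\kappa}$. Use the first bound when $r|y|^2$ is below a large constant and the second otherwise. This gives \eqref{eq:apriori} for $Su$, and $Sv$ is treated in the same way.
\end{proof}

Let $\Lambda$ be the norm of $\K:X\to L^q$, and let $J(z)=|z|^{q-2}\bar z$ for $z\in\mathbb C^n$. Products of vectors are understood bilinearly. \emph{For the rest of the paper we suppose that $\Lambda>\lambda_p$ and seek a contradiction.}

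\begin{propo}\label{prop:pair}
There are $f,h\in X$ with $\|f\|_p=\|h\|_p=1$ such that
\begin{equation}\label{eq:EL}
f=J(\varphi),\quad h=J(\psi),\qquad\text{where }\varphi=\Lambda^{-1}\K h,\quad\psi=\Lambda^{-1}\K f,
\end{equation}
and
\begin{equation}\label{eq:decay}
|\varphi|,|\psi|\leq2,\qquad|\varphi(x)|^{q-3}+|\psi(x)|^{q-3}\leq C[x]^{-\bN-100}.
\end{equation}
\end{propo}

\begin{proof}
The operators $\chi_{B_j}\K\chi_{B_j}:X\to L^q$ are compact, and their norms $\Lambda_j$ increase to $\Lambda>1$. Let $f_j$ be a maximizer of norm one, and let $h_j=\chi_{B_j}J(\Lambda_j^{-1}\K f_j)\in X$. The kernel of $\K$ is symmetric, so equality in H\"older's inequality gives $f_j=\chi_{B_j}J(\Lambda_j^{-1}\K h_j)$.

For large $j$, Proposition \ref{prop:apriori} applies to $(|f_j|,|h_j|)$. By \eqref{eq:Bern}, after dilations these functions have a common bounded integrable majorant. Pass to weak limits $f,h$ along a subsequence. Then $\K f_j\to\K f$ pointwise and boundedly, so $\int h\,\K f=\Lambda$. Thus $f$ and $h$ are integrable maximizers of norm one, and equality in H\"older's inequality gives \eqref{eq:EL}. Proposition \ref{prop:apriori} and \eqref{eq:Bern} give \eqref{eq:decay} after one more dilation.
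\end{proof}

We write $\|\phi\|_*=\int[x]^4|\phi|$. By \eqref{eq:decay}, $\|f\|_*+\|h\|_*\leq C$.

\section{Proof of Theorem \ref{teo:general}}\label{sec:general}

\begin{lema}\label{lem:Hinv}
The functions $f$ and $h$ are $H$-invariant.
\end{lema}

\begin{proof}
Let $f',h',\varphi'$ denote the components orthogonal to the $H$-fixed vectors of $\mathbb C^n$. Equivariance gives $\int h'=0$. Hence $|\varphi'(x)|\leq\rho|x|\,\|h'\|_*$ by \eqref{eq:Rosler}. Since $|f'|=|\varphi|^{q-2}|\varphi'|$, estimate \eqref{eq:decay} gives $\|f'\|_*\leq C\rho\|h'\|_*$. The same holds with $f$ and $h$ exchanged. For small $\rho$ this forces $f'=h'=0$.
\end{proof}

\begin{lema}\label{lem:rad}
If $f$ and $h$ are $G$-invariant, then they are radial.
\end{lema}

\begin{proof}
Let $\Pi$ be the $\omega$-average over spheres centered at $0$. It commutes with $\K$. By irreducibility, every $G$-invariant polynomial of degree at most two is radial. So $h-\Pi h$ is orthogonal to all polynomials of degree at most two. Taylor's formula in \eqref{eq:Rosler} gives
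$$|\varphi-\Pi\varphi|(x)\leq\rho^3|x|^3\,\|h-\Pi h\|_*.$$
The function $J(\Pi\varphi)$ is radial, and
\begin{equation}\label{eq:Lip}
|J(z)-J(z')|\leq q\max(|z|,|z'|)^{q-2}|z-z'|.
\end{equation}
Together with \eqref{eq:decay}, this yields
$$\|f-\Pi f\|_*\leq2\|f-J(\Pi\varphi)\|_*\leq Cq\rho^3\|h-\Pi h\|_*\leq C\rho\|h-\Pi h\|_*.$$
Exchanging $f$ and $h$ shows that both norms vanish.
\end{proof}

If $H=G$, the two lemmas show that $f$ is radial. Proposition \ref{prop:radial}, in its vector-valued form, then gives $\Lambda\leq\lambda_p$. This contradiction proves Theorem \ref{teo:general}. \qed

\section{Proof of Theorem \ref{teo:small}}

The fixed vectors of the regular representation form a line. By Lemma \ref{lem:Hinv}, we may therefore regard $f$ and $h$ as scalar $H$-invariant functions. Put
$$\varepsilon=\sum_{\alpha\in R}\big(\|f-f^\alpha\|_*+\|h-h^\alpha\|_*\big)\leq C.$$
If $\varepsilon=0$, then Lemma \ref{lem:rad} and Proposition \ref{prop:radial} give the contradiction. So assume $\varepsilon>0$.

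\subsection{An identity for extremal pairs}
For a real polynomial $Q$ define
\begin{gather*}
\Theta_\alpha=\Big(1-\frac2p\Big)(|f|^p-|f^\alpha|^p)+\Re(f\varphi^\alpha-f^\alpha\varphi),\\
\mathcal A_f(Q)=\sum_{\alpha\in R}k(\alpha)\int\frac{Q-Q^\alpha}{\alpha(x)^2}\,\Theta_\alpha .
\end{gather*}
Define $\mathcal A_h(Q)$ in the same way from $h$ and $\psi$.

\begin{lema}\label{lem:KW}
If $Q$ is a linear form, then $\mathcal A_f(Q)=0$. If $Q$ is a quadratic form, then $\mathcal A_f(Q)=\mathcal A_h(Q)$.
\end{lema}

\begin{proof}
By \eqref{eq:EL} and \eqref{eq:decay}, $f$ and $h$ are $C^1$, and they and their gradients decay fast enough for the integrations by parts below. Let $\mathcal D=\sum_j(\partial_jQ)T_j$. We have
$$\frac{\langle\alpha,\nabla Q\rangle}{\alpha(x)}=\frac{Q-Q^\alpha}{\alpha(x)^2}+c_\alpha,$$
where $c_\alpha=\frac12\partial_\alpha^2Q$ is a constant. Also $f\varphi=|f|^p$ and $\Re(\varphi\nabla f)=\nabla|f|^p/p$. Integration by parts gives
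$$\Re\int\varphi\,\mathcal Df=-\frac1p\sum_j\partial_j^2Q+\sum_\alpha\frac{k(\alpha)}2\int\frac{\langle\alpha,\nabla Q\rangle}{\alpha(x)}\Big(\Big(1-\frac2p\Big)|f|^p-\Re f^\alpha\varphi\Big).$$
Since $(Q-Q^\alpha)/\alpha(x)^2$ is odd under $\sigma_\alpha$, the right side equals
\begin{equation}\label{eq:parts}
\frac14\mathcal A_f(Q)-\frac1p\sum_j\partial_j^2Q+\sum_\alpha\frac{k(\alpha)}2c_\alpha\Big(1-\frac2p-\Re\int f^\alpha\varphi\Big).
\end{equation}

If $Q$ is linear, only the first term of \eqref{eq:parts} remains. By \eqref{eq:rules}, $\int\varphi\,\mathcal Df=i\rho\int Q|h|^p$, which is purely imaginary. Hence $\mathcal A_f(Q)=0$.

If $Q$ is quadratic, then \eqref{eq:rules} and skew-symmetry give $\int\varphi\,\mathcal Df=\int\psi\,\mathcal Dh$. Moreover $\int f^\alpha\varphi=\int h^\alpha\psi$. Comparing \eqref{eq:parts} for $f$ and for $h$ finishes the proof.
\end{proof}

The useful feature of $\Theta_\alpha$ is that its sign does not depend on the phase of $f$. Suppose that $f(x)/f^\alpha(x)=e^{2(a+i\theta)}$ with real $a=a_\alpha(x)$ and $\theta=\theta_\alpha(x)$. Substituting $\varphi=|f|^p/f$ gives
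$$\Theta_\alpha=-2|ff^\alpha|^{p/2}\Big((2-p)\int_{2-p}^p\partial_s\frac{\sinh sa}s\,ds+2\sin^2\theta\,\sinh((2-p)a)\Big).$$
The interval of integration has length $2r$. Let $M=\max(|f|^p,|f^\alpha|^p)$. If $r|a|\leq1$, it follows that
\begin{equation}\label{eq:sign}
\Theta_\alpha=-aW_\alpha,\quad 0\leq W_\alpha\leq CM(ra^2+\theta^2),\quad|\Theta_\alpha|\geq c\,rM\min(|a|,1)^3.
\end{equation}
The corresponding quantities for $h$ will carry a prime.

\subsection{Reduction to a ball}
Let $L=q^{1/8}$. We have
\begin{equation}\label{eq:diff}
(\varphi-\varphi^\alpha)(x)=\frac1{2\Lambda}\int\big(E(-i\rho x,y)-E(-i\rho\sigma_\alpha x,y)\big)(h-h^\alpha)(y)\,d\omega(y).
\end{equation}
By \eqref{eq:Rosler}, this gives $|\varphi-\varphi^\alpha|\leq C\varepsilon|\alpha(x)|$. With $\Psi(z)=|z|^q/q$, the definition of $\Theta_\alpha$ can be rewritten as
$$\Theta_\alpha=2\big(\Psi(\varphi)-\Psi(\varphi^\alpha)\big)-\big(d\Psi(\varphi)+d\Psi(\varphi^\alpha)\big)(\varphi-\varphi^\alpha).$$
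This is an error term of the trapezoid rule, so
$$|\Theta_\alpha|\leq Cq^2\max(|\varphi|,|\varphi^\alpha|)^{q-3}\,\varepsilon^3|\alpha(x)|^3.$$
By \eqref{eq:decay} and \eqref{eq:Lip}, the set $|x|>L$ contributes $O(r^2\varepsilon)$ to $\|f-f^\alpha\|_*$. It contributes $O(r^2\varepsilon^3b)$ to $\mathcal A_f(Q)$, where $b$ bounds the coefficients of the polynomials $Q-Q^\alpha$. The same holds for $h$.

We also have $|\varphi(0)|,|\psi(0)|\geq1/2$. Indeed, $\|\varphi\|_q=1$ and \eqref{eq:decay} give a point of $B_C$ where $|\varphi|\geq c^{1/q}$, while $|\nabla\varphi|\leq C\rho$. All pointwise estimates below are made on $B_L$.

\subsection{Case (A)}
Here $N=1$. By \eqref{eq:Rosler} and \eqref{eq:diff}, the even part of $\varphi/\varphi(0)$ is $1+O(rx^2)$. Its odd part is $\rho\beta x+O(\rho^3\varepsilon|x|^3)$, where $\beta\in\mathbb C$ and $|\beta|\leq C\varepsilon$. Therefore
$$\tfrac12\log\big(\varphi(x)/\varphi(-x)\big)=\rho\beta x+O(\rho^3\varepsilon|x|^3).$$
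Since $f=J(\varphi)$, we obtain $r|a|\leq1$ and
$$a=\ell x+O(\rho\varepsilon|x|^3),\qquad\theta=O(\rho\varepsilon[x]^3),\qquad\text{where }\ell=\rho^{-1}\Re\beta.$$
The elementary bound
\begin{equation}\label{eq:ff}
|f-f^\alpha|\leq2(|a|+|\theta|)\max(|f|,|f^\alpha|)
\end{equation}
now gives $\varepsilon\leq C(|\ell|+|\ell'|)+C\rho\varepsilon$. Exchanging $f$ and $h$ if necessary, we may assume that $|\ell|\geq c\varepsilon$.

Since $\rho L^2$ is small, $a/x$ has constant sign on $B_L$, and $|a|\geq c\varepsilon|x|$ there. By \eqref{eq:decay}, the set $\{c\leq|x|\leq C\}$ carries at least half of the mass of $|f|^p\omega$. So \eqref{eq:sign} gives, for $Q(x)=x$,
$$|\mathcal A_f(Q)|\geq c\,r\varepsilon^3-Cr^2\varepsilon^3>0.$$
This contradicts Lemma \ref{lem:KW}.

\subsection{Cases (B) and (C)}
Now $-I\in H$ and $G$ normalizes $H$. For each root $\alpha$ there is a quadratic form $P_\alpha$ such that
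\begin{equation}\label{eq:onedim}
Q-Q^\alpha\in\mathbb RP_\alpha\quad\text{for every real $H$-invariant quadratic form }Q.
\end{equation}
In case (B), $P_\alpha$ is the product of the coordinates along $\alpha$ and along $\alpha^\perp$. In case (C), $P_\alpha=x_i^2-x_j^2$ for $\alpha=\pm e_i\pm e_j$, and $P_\alpha=0$ for the other roots. Coefficients of $P_\alpha$ are taken to be zero when $P_\alpha=0$.

Define
$$\widetilde Q(x)=\frac{\int E_2(x,y)h(y)\,d\omega(y)}{2\int h},\qquad Q=\Re\widetilde Q,\qquad Q-Q^\alpha=b_\alpha P_\alpha.$$
The form $\widetilde Q$ is $H$-invariant, and the coefficients of $\widetilde Q-\widetilde Q^\alpha$ are $O(\varepsilon)$. Since $h$ is even, \eqref{eq:Rosler} and \eqref{eq:diff} give
$$\frac\varphi{\varphi(0)}=1+O(r|x|^2),\qquad\frac{\varphi-\varphi^\alpha}{\varphi(0)}=-r(\widetilde Q-\widetilde Q^\alpha)+O(r^2\varepsilon|\alpha(x)||x|^3).$$
Taking logarithms and using $f=J(\varphi)$, we find that $r|a|\leq1$ and
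\begin{equation}\label{eq:local}
2a=-b_\alpha P_\alpha+O(r\varepsilon|\alpha(x)|[x]^3),\qquad\theta=O(r\varepsilon|\alpha(x)|[x]^3).
\end{equation}
In particular, by \eqref{eq:sign},
\begin{equation}\label{eq:W}
0\leq W_\alpha\leq CMr\varepsilon^2\alpha(x)^2[x]^6.
\end{equation}
The same estimates hold for $h$, with numbers $b'_\alpha=O(\varepsilon)$.

We claim that
\begin{equation}\label{eq:opposite}
b_\alpha b'_\alpha\leq Cr\varepsilon^2\qquad\text{for every }\alpha\in R.
\end{equation}
Let $E_2^H$ be the average of $E_2$ over $H$ in one variable. This kernel is symmetric, positive semidefinite, $H$-invariant in each variable, and invariant under the diagonal action of $G$. By \eqref{eq:onedim},
$$E_2^H(x,y)-E_2^H(\sigma_\alpha x,y)=e_\alpha P_\alpha(x)P_\alpha(y)\qquad\text{with }e_\alpha\geq0.$$
Hence
$$b_\alpha=\frac{e_\alpha}4\Re\frac{\int P_\alpha(h-h^\alpha)}{\int h}.$$
Multiplying $f$ and $h$ by reciprocal unimodular constants, we may assume that $\psi(0)>0$. Then $h=|h|(1+O(r|x|^2))$, so $\int h=\|h\|_1+O(r)$, and $\|h\|_1\geq1/2$. By \eqref{eq:local} for $h$,
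$$h-h^\alpha=|h|-|h^\alpha|+O\big(r\varepsilon[x]^6\max(|h|,|h^\alpha|)\big).$$
It follows that
$$b_\alpha=\frac{e_\alpha}{4\|h\|_1}\int_{B_L}P_\alpha(|h|-|h^\alpha|)+O(r\varepsilon).$$
Multiply this by $b'_\alpha$ and substitute $b'_\alpha P_\alpha=-2a'+O(r\varepsilon[x]^4)$. Since $a'(|h|-|h^\alpha|)\geq0$, we obtain \eqref{eq:opposite}.

By \eqref{eq:ff} and \eqref{eq:local}, $\varepsilon\leq C\max_\alpha(|b_\alpha|+|b'_\alpha|)+Cr\varepsilon$. Exchanging $f$ and $h$ if necessary, we may assume that $|b_{\alpha_0}|\geq c\varepsilon$ for some root $\alpha_0$. By \eqref{eq:decay}, the set $\{|x|\leq C,\ |P_{\alpha_0}|\geq c\}$ carries at least half of the mass of $|f|^p\omega$. On this set $|a_{\alpha_0}|\geq c\varepsilon$. Thus \eqref{eq:sign}, \eqref{eq:local}, and \eqref{eq:W} give
$$\mathcal A_f(Q)=\sum_\alpha k(\alpha)\int_{B_L}\frac{2|a_\alpha||\Theta_\alpha|}{\alpha(x)^2}+O(r^2\varepsilon^4)\geq c\,r\varepsilon^4-Cr^2\varepsilon^4.$$
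For the same form $Q$, the corresponding estimates for $h$ and \eqref{eq:opposite} give
$$\mathcal A_h(Q)=\sum_\alpha k(\alpha)\,b_\alpha b'_\alpha\int_{B_L}\frac{P_\alpha^2W'_\alpha}{2\alpha(x)^2}+O(r^2\varepsilon^4)\leq Cr^2\varepsilon^4.$$
For small $r$ this contradicts Lemma \ref{lem:KW}. Theorem \ref{teo:small} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Babenko} K.~I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 531--542.

\bibitem{Beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{Bouzeffour} F. Bouzeffour, \emph{On the norm of the $L^p$-Dunkl transform}, Appl. Anal. 94 (2015).

\bibitem{CLWW} D.-C. Chang, J. Li, C. Wen, and L. Wu, \emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold}, arXiv:2609.14298.

\bibitem{deJeu} M.~F.~E. de Jeu, \emph{The Dunkl transform}, Invent. Math. 113 (1993), 147--162.

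\bibitem{Dunkl} C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, \emph{H\"ormander's multiplier theorem for the Dunkl transform}, J. Funct. Anal. 277 (2019), 2133--2159.

\bibitem{Fitouhi} A. Fitouhi, \emph{In\'egalit\'e de Babenko et in\'egalit\'e logarithmique de Sobolev pour l'op\'erateur de Bessel}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 877--880.

\bibitem{Janson} S. Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. 151 (1997), 270--280.

\bibitem{KW} J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{Langen} L. Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.

\bibitem{Lieb} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. 102 (1990), 179--208.

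\bibitem{QX} H. Qiu and X. Xiong, \emph{Noncommutative sharp Hausdorff--Young inequality}, arXiv:2609.10424.

\bibitem{R98} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998), 519--542.

\bibitem{R99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\end{thebibliography}

\end{document}
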